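\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}

\title{Tensors on polar manifolds do not always extend}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A proper isometric action of a Lie group $G$ on a complete Riemannian manifold $M$ is \emph{polar} if it has a \emph{section}: a complete connected immersed submanifold $i:\Sigma\to M$ that crosses every orbit, and only at right angles. The elements of $G$ preserving $\Sigma$ induce on it a discrete group $W$, the \emph{generalized Weyl group}, and $\Sigma/W$ is isometric to $M/G$. We follow the conventions of \cite{PT,GZ}.

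Pulling back the covariant indices of a tensor, and projecting the contravariant ones orthogonally, gives a map
$$\psi:C^\infty(T^{k,l}M)^G\to C^\infty(T^{k,l}\Sigma)^W.$$
The main theorem of Mendes \cite[Theorem 1.1]{Mendes} asserts that $\psi$ is always onto. We set out to simplify its proof. \textbf{No proof at full strength can exist, because the statement is false:}

\begin{theorem}\label{counter}
Let the compact group $E_8$ act on its Lie algebra, with a Cartan subalgebra $\Sigma$ as section. Some $W$-invariant $(0,12)$-tensor on $\Sigma$, with polynomial coefficients, is not in the image of $\psi$.
\end{theorem}

To describe what remains true, let $K\to O(V)$ be a polar representation of a compact group, with section $S$ and generalized Weyl group $W_S$. We say that it has the \emph{restriction property} if
$$\R[V^m]^K\to\R[S^m]^{W_S}$$
is onto for every $m$. The Weyl group of the identity component of $K$ is a crystallographic reflection group \cite{Dadok}. We call the types of its irreducible factors the \emph{types} of the representation. Slice representations of polar actions are polar \cite{PT}.

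\begin{theorem}\label{corrected}
Let $M$ be a polar $G$-manifold.
\begin{enumerate}
\item[(a)] The map $\psi$ is onto for all $(k,l)$ if and only if every slice representation has the restriction property.
\item[(b)] This is the case if none of $E_6,E_7,E_8$ occurs among the types of the slice representations. In particular it is the case if $\dim\Sigma\le5$.
\end{enumerate}
\end{theorem}

We do not decide the restriction property for the types $E_6$ and $E_7$, or for the isotropy representation of $E_8/\mathrm{Spin}(16)$.

The error in \cite{Mendes} enters through its Theorem 2.1, which claims the restriction property for isotropy representations of symmetric spaces. For $m=2$, surjectivity is a theorem of Tevelev \cite{Tevelev}, extending one of Joseph \cite{Joseph}. For larger $m$, \cite{Mendes} relies on a remark in \cite{Tevelev} that the number of copies is immaterial. We show that this fails for $E_8$ and $m=4$. Our example does not contradict the two-copy theorems. Nor does it touch the extension of symmetric $2$-tensors, which is proved independently in \cite[Section 4]{Mendes} and used there to extend metrics.

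The example also bears on the scheme $\mathfrak C^d$ of commuting $d$-tuples in a reductive Lie algebra with Cartan subalgebra $\h$. Chen and Ng\^o \cite[Section 3]{CN} conjectured that $\h^d/W\to\mathfrak C^d/\!/G$ is an isomorphism.

\begin{corollary}\label{chenngo}
This map is not an isomorphism for $E_8$ and $d\ge4$.
\end{corollary}

Several ingredients are known. The invariant of $W(E_8)$ that we use is obtained by triality from the one of degree $8$, and is related to Schottky's modular form; see \cite[Chapter 5]{CL}. Playing the Casimir operator against commutativity goes back to Kostant \cite{Kostant}, and the moment computation in the Appendix is in the style of Venkov \cite{Venkov}. The classical cases of Theorem \ref{corrected}(b) rest on work of Weyl, Wallach and Hunziker \cite{Weyl,Wallach,Hunziker}, as already observed in \cite[Section 4]{Mendes}. We know of no earlier proof that the invariant fails to extend.

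Section \ref{MV} contains the algebraic counterexample. Section \ref{tensors} deduces Theorem \ref{counter} and proves Theorem \ref{corrected}(a), and Section \ref{pol} proves Theorem \ref{corrected}(b). The Appendix supplies a fact about $W(E_6)$ and $W(E_7)$ needed in Section \ref{MV}. No computer calculation is used.

\section{Multi-variable Chevalley restriction for $E_8$}\label{MV}

In this section $\g$ is the complex Lie algebra $E_8$, with Cartan subalgebra $\h$, Weyl group $W$, root vectors $e_\alpha$ and compact group $G$. We identify $\h$ with $\h^*$ by the invariant bilinear form for which roots satisfy $(\alpha,\alpha)=2$. The adjoint representation of $G$ is the Euclidean space $V=\sqrt{-1}\,\mathrm{Lie}(G)$, and $\Sigma=V\cap\h$ is a section.

\begin{theorem}\label{algebraic}
There is a polynomial $f\in\R[\Sigma^4]^W$, of degree $4$ in each variable, which is not the restriction of any smooth $G$-invariant function on $V^4$.
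\end{theorem}

A polynomial map $\phi$ of $m$ vectors $x=(x_1,\ldots,x_m)$ is \emph{of type $\det^4$} if $\phi(xu)=\det(u)^4\phi(x)$ for all $u\in GL_m$. For $z\in\g^m$, the polynomial
$$D_z(x)=\det\big((z_i,x_j)\big)^4$$
is of this type in $x$, and also in $z$. A tuple $z$ is \emph{isotropic} if $(z_i,z_j)=0$ for all $i,j$. We give polynomials the usual Hermitian product, in which multiplication by an orthonormal coordinate is adjoint to the corresponding derivative. Both $G$ and $U(m)$ act unitarily.

We shall find an $f$ that is non-zero at an isotropic $z\in\h^4$, and then show that the $G$-average of $D_z$ is zero.

\begin{lemma}\label{existence}
Some $f\in\R[\Sigma^4]^W$ of type $\det^4$ is non-zero at an isotropic $z\in\h^4$.
\end{lemma}
\begin{proof}
The $240$ units of Coxeter's integral octonions form a root system $R\subset\mathbb O$ of type $E_8$, closed under products and conjugation \cite{Coxeter}. After rescaling, identify $\Sigma$ with $\mathbb O$ so that the roots correspond to $R$. The symmetric operators
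$$\sigma(x)(a,b)=(xb,\bar xa)$$
on $\mathbb O^2$ satisfy $\sigma(x)^2=|x|^2$, and make $\mathbb O^2$ the spin module. Let $\sigma(x_1\wedge\cdots\wedge x_4)$ be the antisymmetrized product of the $\sigma(x_i)$. Put $\tilde R=(R\times0)\cup(0\times R)$ and
$$f(x)=\sum_{a\in\tilde R}\big(\sigma(x_1\wedge\cdots\wedge x_4)a,\,a\big)^4 .$$
This is of type $\det^4$. For $r\in R$, the orthogonal involution $\sigma(r)$ permutes $\tilde R$, and conjugates $\sigma(x)$ to $-\sigma(s_rx)$, where $s_r$ is the reflection in $r$. Hence $f$ is $W$-invariant.

Now complexify, and let $z$ be isotropic and linearly independent. The $\sigma(z_i)$ are a full set of annihilation operators on the spin module, so their product has rank one. It is also symmetric, has square zero, and preserves the two summands. It therefore equals $a\mapsto(s,a)s$ for a null vector $s\ne0$ in one summand, and
$$f(z)=\sum_{a\in R}(s,a)^8.$$
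The group $\mathrm{Spin}_8(\C)$ acts on that summand as $SO_8(\C)$, hence transitively on its non-zero null vectors. Choose orthonormal coordinates in which $R$ is proportional to the set of vectors $\pm\epsilon_i\pm\epsilon_j$ and $\frac12(\pm1,\ldots,\pm1)$, with an even number of minus signs. We may choose $z$ so that $s=\epsilon_1+\sqrt{-1}\,\epsilon_2$. Since $(1\pm\sqrt{-1})^8=16$, the value $f(z)$ is then a positive multiple of
$$4\cdot16+48\cdot1+128\cdot\tfrac{16}{256}=120.\qedhere$$
\end{proof}

Let $X_1,\ldots,X_{248}$ be an orthonormal basis of $V$. The Casimir operator $\sum X_a^2$ acts on the irreducible module $L_\kappa$ of highest weight $\kappa$ by the scalar $c(\kappa)=(\kappa,\kappa+2\rho)$. On $\g$ this scalar is $60$.

\begin{lemma}\label{small}
If $c(\kappa)\le192$, then $L_\kappa$ occurs in $\g^{\otimes3}$.
\end{lemma}
\begin{proof}
In the numbering of \cite{Bourbaki}, the values of $c$ on $\omega_1,\ldots,\omega_8$ are
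$$96,\ 144,\ 196,\ 300,\ 240,\ 180,\ 120,\ 60.$$
Moreover $c(\kappa+\kappa')>c(\kappa)+c(\kappa')$ for non-zero dominant $\kappa,\kappa'$. So $\kappa$ is one of
$$0,\ \ \omega_8,\ \ \omega_1,\ \ \omega_7,\ \ 2\omega_8;\qquad \omega_2,\ \ \omega_1+\omega_8,\ \ \omega_6,\ \ \omega_7+\omega_8,\ \ 3\omega_8 .$$
The first five are the constituents of $\g\otimes\g$, which embeds in $\g^{\otimes3}$. Three of the others are Cartan products of one of these with $\g=L_{\omega_8}$. Finally $L_{\omega_2}\subset L_{\omega_1}\otimes\g$ and $L_{\omega_6}\subset L_{\omega_7}\otimes\g$. These decompositions are tabulated in \cite{Slansky}.
\end{proof}

For an ordered triple of roots $\tau=(\alpha_1,\alpha_2,\alpha_3)$ with sum zero, write $e_\tau=e_{\alpha_1}\otimes e_{\alpha_2}\otimes e_{\alpha_3}$.

\begin{lemma}\label{covariants}
Let $\Psi:\g^2\to\g^{\otimes3}$ be a $G$-equivariant polynomial map of type $\det^4$. There are constants $c_\tau$ such that, for all isotropic $y\in\h^2$,
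$$\Psi(y)=\sum_\tau c_\tau\,D_y(\alpha_1,\alpha_2)\,e_\tau .$$
\end{lemma}
\begin{proof}
For $y\in\h^2$ the tensor $\Psi(y)$ has weight zero. We study the functions $\phi_t(y)=(\Psi(y),t)$ on $\h^2$, for the three kinds of tensors $t$ that span the zero weight space. They have degree $8$, so they are even.

We use Lemma \ref{harmonic} of the Appendix. It concerns a polynomial $\phi$ of type $\det^4$ on $\h^2$, and says the following.
\begin{enumerate}
\item[(i)] If $\phi$ is invariant under the group $W(E_7)$ fixing a root, then it vanishes on isotropic pairs.
\item[(ii)] Let $\fa$ be the plane of an $A_2$ subsystem, and write $y=p+q$ according to $\h=\fa\oplus\fa^\perp$. If $\phi$ is invariant under the group $W(E_6)$ fixing $\fa$, then on isotropic pairs $\phi=c\det(p)^4+w(q)$. If moreover $\phi$ vanishes on the isotropic pairs in $\fa^\perp$, then $w=0$.
\end{enumerate}
Part (ii) applies to $\phi_t$ whenever $t\in\mathfrak{sl}_3^{\otimes3}$, for the subalgebra $\mathfrak{sl}_3\supset\fa$, because the subgroup $E_6$ centralizes this subalgebra.

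\emph{First, $t\in\h^{\otimes3}$.} Since $-1\in W$, we have $\phi_t(y)=-\phi_t(-y)$. Thus $\phi_t=0$.

\emph{Second, $t=\xi\otimes e_\alpha\otimes e_{-\alpha}$ with $\xi\in\h$, up to the order of the factors.} We claim that $\phi_t$ vanishes on isotropic pairs. If $\xi=\alpha$, then $t$ is fixed by the subgroup $E_7$ centralizing $e_{\pm\alpha}$, and (i) applies.

Suppose $\xi\perp\alpha$. The $A_2$-planes through $\alpha$ span $\h$, so by linearity we may assume that $\xi$ lies in one of them. The element $-s_\alpha\in W(E_7)$ has a representative in $E_7$, which sends $t$ to $-t$. So $\phi_t$ is odd under $s_\alpha$. By (ii) it is even under $s_\alpha$ on isotropic pairs, and the claim follows.

\emph{Third, $t=e_{-\tau}$.} We now know that $\Psi(y)=\sum_\tau b_\tau(y)e_\tau$ on isotropic pairs, with $b_\tau$ a multiple of $\phi_{e_{-\tau}}$. Fix $\tau$, let $\fa$ be its span, and let $y$ be an isotropic pair in $\fa^\perp$. Then $e_{\alpha_1}$ annihilates $y$, and hence $\Psi(y)$. Since $\alpha_3-\alpha_1$ is not a root, the only contribution to $e_{\alpha_1}\otimes e_{\alpha_1+\alpha_2}\otimes e_{\alpha_3}$ in $e_{\alpha_1}\Psi(y)$ is
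$$b_\tau(y)\,e_{\alpha_1}\otimes[e_{\alpha_1},e_{\alpha_2}]\otimes e_{\alpha_3}.$$
So $b_\tau(y)=0$. By (ii), on all isotropic pairs $b_\tau$ is a multiple of $\det(p)^4$, that is, of $D_y(\alpha_1,\alpha_2)$.
\end{proof}

\begin{lemma}\label{average}
If $z\in\h^4$ is isotropic, then $\Theta=\int_G D_{gz}\,dg$ is zero.
\end{lemma}
\begin{proof}
Suppose not. The polynomial $\Theta$ on $\g^4$ is $G$-invariant and of type $\det^4$. We show that it has a component with small Casimir eigenvalue in its first two variables, and that this contradicts Lemma \ref{covariants}.

\emph{Step 1: the mean Casimir eigenvalue.} For $1\le i,j,k,l\le4$ put
$$Q_{ij}^{kl}\phi=\sum_a(\partial_k\partial_l\phi)\big([x_i,X_a],[x_j,X_a]\big).$$
Here $\phi$ is differentiated in $x_k$ along the first vector and in $x_l$ along the second. Suppose $\phi$ is a polynomial in the linear forms $(z'_b,x_k)$, where the $z'_b\in\g$ commute. Writing $\phi_{bk,cl}$ for its second partial derivatives in these forms,
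$$Q_{ij}^{kl}\phi=\sum_{b,c}\phi_{bk,cl}\,\big([z'_b,x_i],[z'_c,x_j]\big).$$
The last factor equals $-(x_i,[z'_b,[z'_c,x_j]])$, which is symmetric in $b,c$. Hence $Q_{ij}^{kl}\phi=Q_{ij}^{lk}\phi$. This applies to each $D_{gz}$, and so to $\Theta$.

As $\Theta$ spans a $U(4)$-stable line, the numbers $\langle Q_{ij}^{kl}\Theta,\Theta\rangle$ form a $U(4)$-invariant tensor. Such a tensor is a combination of $\delta_i^k\delta_j^l$ and $\delta_i^l\delta_j^k$. By the symmetry just proved, there is a constant $\nu$ with
$$\langle Q_{ij}^{kl}\Theta,\Theta\rangle=\nu\,(\delta_i^k\delta_j^l+\delta_i^l\delta_j^k)\,\|\Theta\|^2 .$$

Let $C_m$ be the Casimir operator for the action of $G$ on $x_1,\ldots,x_m$ alone. It equals $\sum_{i,j\le m}Q_{ij}^{ij}$ plus $60$ times the degree in these variables. Therefore
$$\langle C_m\Theta,\Theta\rangle=\big(m(m+1)\nu+240m\big)\|\Theta\|^2 .$$
Invariance gives $C_4\Theta=0$, so $\nu=-48$. Taking $m=2$, we obtain
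\begin{equation}\label{mean}
\langle C_2\Theta,\Theta\rangle=192\,\|\Theta\|^2 .
\end{equation}

\emph{Step 2: a non-zero contraction.} Let $\mathcal U$ be the space of polynomials of type $\det^4$ on $\g^2$. Splitting the variables into $(x_1,x_2)$ and $(x_3,x_4)$, we have $\Theta\in(\mathcal U\otimes\mathcal U)^G$. By \eqref{mean}, $\Theta$ has a non-zero component whose first factor is of some isotype $L_\kappa$ with $c(\kappa)\le192$. Since $\Theta$ is invariant, the second factor is of the dual isotype.

By Lemma \ref{small} and the self-duality of $\g^{\otimes3}$, there are linear $G$-maps $\Psi,\Psi':\mathcal U\to\g^{\otimes3}$ such that the functional
$$\Lambda(\phi\otimes\phi')=(\Psi\phi,\Psi'\phi')$$
is non-zero on $\Theta$. This functional is $G$-invariant, so $\Lambda(D_z)=\Lambda(\Theta)\ne0$.

\emph{Step 3: the contradiction.} Let $\mathcal K\subset\mathcal U$ be the span of the $D_y$ with $y\in\h^2$ isotropic. Lemma \ref{covariants}, applied to $y\mapsto\Psi(D_y)$, gives
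$$\Psi\phi=\sum_\tau c_\tau\,\phi(\alpha_1,\alpha_2)\,e_\tau\qquad(\phi\in\mathcal K),$$
and likewise for $\Psi'$ with constants $c'_\tau$.

Contracting $z_1\wedge\cdots\wedge z_4$ with fixed $x_3,x_4$ leaves a decomposable bivector $y_1\wedge y_2$ in the span of $z$. So $D_z(\cdot,\cdot,x_3,x_4)=D_y\in\mathcal K$. The same holds with the two pairs of variables exchanged, and hence $D_z\in\mathcal K\otimes\mathcal K$. As $e_\tau$ is orthogonal to $e_{\tau'}$ unless $\tau'=-\tau$,
$$\Lambda(D_z)=\sum_\tau c_\tau c'_{-\tau}\,(e_\tau,e_{-\tau})\,D_z(\alpha_1,\alpha_2,-\alpha_1,-\alpha_2).$$
Each of these determinants has dependent columns. Thus $\Lambda(D_z)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic}]
Take $f$ and $z$ from Lemma \ref{existence}, and suppose that a smooth invariant function $F$ on $V^4$ restricts to $f$. Using the metric, regard polynomials as differential operators with constant complex coefficients. The operator $D_z(\partial)$ differentiates only along $\Sigma^4$. So the invariance of $F$ and Lemma \ref{average} give
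$$D_z(\partial)f(0)=D_z(\partial)F(0)=\Theta(\partial)F(0)=0 .$$
On the other hand, $f(zu)=\det(u)^4f(z)$ for all $4\times4$ matrices $u$. The left side is therefore $f(z)$ times $\det(\partial_u)^4\det(u)^4=\|\det^4\|^2$, which is not zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{chenngo}]
By complete reducibility, every invariant function on $\mathfrak C^d$ lifts to an invariant polynomial on $\g^d$. If the map were an isomorphism, $f(x_1,\ldots,x_4)$ would lift to $\g^d$. Setting the other variables to zero and taking the real part on $V^4$ would contradict Theorem \ref{algebraic}.
\end{proof}

\section{Obstructions to extending tensors}\label{tensors}

We now pass from polynomials to tensors, starting with the counterexample.

\begin{proof}[Proof of Theorem \ref{counter}]
Polarize the polynomial $f$ of Theorem \ref{algebraic} completely in $x_2,x_3,x_4$. This gives a $W$-invariant $(0,12)$-tensor $\beta$ on $\Sigma$ with
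$$\beta_{x_1}\big(x_2^{\otimes4}\otimes x_3^{\otimes4}\otimes x_4^{\otimes4}\big)=f(x_1,x_2,x_3,x_4).$$
If $\beta=\psi(\tilde\beta)$, the same expression in $\tilde\beta$ is a smooth $G$-invariant function on $V^4$ restricting to $f$. No such function exists.
\end{proof}

From here on, $G$ and $W$ belong to an arbitrary polar manifold. For the positive direction we use Schwarz's theorem \cite{Schwarz}: if $\pi_1,\ldots,\pi_s$ generate the invariant polynomials of a representation of a compact group, then every smooth invariant function is a smooth function of the $\pi_j$. Recovering tensors from it by differentiation is a device of Malgrange (see \cite{Poenaru}).

\begin{lemma}\label{linear}
Let $K\to O(V)$ be a polar representation with section $S$ and the restriction property. Then every smooth $W_S$-invariant $(0,l)$-tensor on $S$ extends to a smooth $K$-invariant one on $V$.
\end{lemma}
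\begin{proof}
View the tensor as an invariant function $b(v;v_1,\ldots,v_l)$ on $S^{l+1}$. Write $b=H(\pi_1,\ldots,\pi_s)$ by Schwarz's theorem. Lift each $\pi_j$ to $\tilde\pi_j\in\R[V^{l+1}]^K$, and put $F=H(\tilde\pi_1,\ldots,\tilde\pi_s)$. Then
$$\frac{\partial^l}{\partial t_1\cdots\partial t_l}\Big|_{t=0}F(v;t_1v_1,\ldots,t_lv_l)$$
is smooth, $K$-invariant and linear in each $v_j$, and it restricts to $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corrected}(a)]
Lowering indices commutes with $\psi$, so we may take $k=0$. For $x\in\Sigma$ let $K=G_{i(x)}$, and let $V$ be the normal space to the orbit at $i(x)$. The slice representation $V$ has section $S=T_x\Sigma$, with generalized Weyl group the stabilizer $W_x$ \cite{PT,GZ}.

Assume the restriction property, and let $\beta$ be a $W$-invariant tensor on $\Sigma$. We localize as in \cite{Mendes}. By the Slice Theorem, the normal exponential map identifies a tube $\mathcal N$ around the orbit with $G\times_KV^\epsilon$, where $V^\epsilon$ is a small ball. Lemma \ref{linear} extends $\exp_x^*\beta$ to a $K$-invariant tensor on $V$.

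Choose a $K$-invariant complement $\mathfrak m$ to $\mathrm{Lie}(K)$ in $\mathrm{Lie}(G)$. Along the slice, the tangent spaces of $\mathcal N$ split as $\mathfrak m\oplus V$. Extend the tensor by zero on $\mathfrak m$, and then to $\mathcal N$ by $G$-invariance. Its pull-back agrees with $\beta$ on the $\epsilon$-ball around $x$. Since $\Sigma/W=M/G$, the $W$-translates of this ball make up $i^{-1}(\mathcal N)$, so the two agree there as well. An invariant partition of unity glues these local extensions.

Conversely, assume that $\psi$ is onto. Every $W_x$-invariant multilinear form on $S$ is the value at $x$ of a $W$-invariant tensor on $\Sigma$: cut it off in a small ball and translate by $W$. Extend this tensor to $M$, evaluate at $i(x)$, and restrict to $V$. The result is a $K$-invariant extension of the form. Every invariant polynomial on $S^m$ is a sum of terms obtained from such forms by repeating variables, so $V$ has the restriction property.
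\end{proof}

\section{Polarizations and the remaining types}\label{pol}

By part (a), Theorem \ref{corrected}(b) follows from the next statement. Only the type $F_4$ requires Tevelev's theorem, and it requires only two copies.

\begin{theorem}
A polar representation $K\to O(V)$ with no type $E_6$, $E_7$ or $E_8$ has the restriction property.
\end{theorem}
\begin{proof}
The identity component $K_0$ is transitive on sections, so $K=N_K(S)K_0$. Averaging a $K_0$-invariant extension of a $W_S$-invariant over $K$ therefore leaves its restriction unchanged. So assume that $K$ is connected.

Call a polynomial on $S^m$ \emph{liftable} if it extends to a $K$-invariant polynomial on $V^m$. Liftable polynomials form an algebra, stable under linear substitutions among the $m$ variables. By the Chevalley Restriction Theorem \cite{PT}, this algebra contains $\R[S]^{W_S}$, and hence all polarizations of one-variable invariants.

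The gradient of a $K$-invariant polynomial is normal to the orbits, so it maps $S$ into $S$. It follows that a liftable polynomial stays liftable when we substitute, for one of its variables, a polarization of $\nabla\pi$ with $\pi\in\R[S]^{W_S}$.

The algebra $\R[S^m]^{W_S}$ is generated by the invariants of the irreducible factors of $W_S$, together with linear forms on the fixed subspace. We treat one factor at a time.

\emph{Types $A$, $B$ and $G_2$.} Here the invariants are generated by polarizations of one-variable invariants \cite{Weyl,Hunziker}.

\emph{Type $D_n$} (compare \cite{Wallach}). The invariants are spanned by the $S_n$-symmetrizations of monomials $\mu_1\cdots\mu_n$, where $\mu_j$ involves only the $j$-th coordinates of the $m$ vectors and all the $\mu_j$ have the same parity.

If the $\mu_j$ are even, we get an invariant of type $B_n$, which is liftable as above. If they are odd, we get the complete polarization of the invariant $t_1\cdots t_n$, evaluated on $n$ vectors, each a coordinatewise product of an odd number of the variables. Such a product is a multiple of a polarization of $\nabla\sum_jt_j^{2k}$ for some $k$. So this invariant is liftable too.

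\emph{Type $F_4$.} Every invariant on $(\R^4)^m$ is a sum of products of inner products with invariant pluriharmonic polynomials. The $GL_m$-types of pluriharmonic polynomials on $(\R^4)^m$ are the partitions whose first two columns have at most $4$ boxes in total \cite{KV}. It suffices to lift highest weight vectors.

Those of shape $(k,1,1)$ or $(1,1,1,1)$ are invariant exterior forms with polynomial coefficients. By Solomon's theorem \cite{Solomon}, they are combinations, with invariant coefficients, of wedge products of differentials of invariants. So they are liftable.

All other shapes have at most two rows, and their highest weight vectors involve only two variables. Up to a trivial summand, the image of $K$ lies in a group with the same orbits which acts as the isotropy representation of a symmetric space \cite{Dadok,EH}. For such representations, restriction of invariants from $V^2$ to $S^2$ is onto \cite{Tevelev}.
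\end{proof}

\appendix
\section{Appendix --- Harmonic invariants of $W(E_6)$ and $W(E_7)$}

Here we prove statements (i) and (ii) used in Lemma \ref{covariants}.

A polynomial on $(\C^r)^2$ is \emph{pluriharmonic} if it is killed by the three operators $\Delta_{ij}=\sum_s\partial_{i,s}\partial_{j,s}$. These polynomials form the orthogonal complement of the ideal $I$ generated by the $(y_i,y_j)$.

For $r\ge4$ the ideal $I$ is radical. Indeed, its three generators have independent differentials at linearly independent pairs, while the dependent isotropic pairs have dimension $r<2r-3$. So $I$ defines a generically reduced complete intersection. In particular, a pluriharmonic polynomial that vanishes on all isotropic pairs is zero.

\begin{lemma}\label{shapes}
Let $r=6$ or $7$. Let $\phi\neq0$ be a $W(E_r)$-invariant pluriharmonic polynomial on $(\C^r)^2$ which is a $GL_2$ highest weight vector of weight $(k,l)$, with $k\le4$. Then either $(k,l)=(0,0)$, or $r=6$ and $(k,l)=(4,4)$.
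\end{lemma}
\begin{proof}
Put $N=k+l$. For a unit vector $u$ along a root, the self-adjoint operator $n_u=\sum_i(u,y_i)\partial_{i,u}$ measures the degree in the $u$-coordinates. Since $\phi$ is invariant under the reflection in $u$, only even degrees occur. Hence
$$\langle n_u(n_u-1)\phi,\phi\rangle\ge\langle n_u\phi,\phi\rangle .$$

We average this over the roots. The only invariants of $W(E_r)$ in degrees $2$ and $4$ are multiples of powers of the norm \cite{Bourbaki}. So $u^{\otimes2}$ and $u^{\otimes4}$ have the same averages over the roots as over the unit sphere. Write $E_{ij}=\sum_sy_{i,s}\partial_{j,s}$ and $E=E_{11}+E_{22}$. Then the average of $n_u$ is $E/r$, and that of $n_u(n_u-1)$ is
$$\frac1{r(r+2)}\Big(\sum_{i,j}(y_i,y_j)\Delta_{ij}+E(E-1)+\sum_{i,j}E_{ij}E_{ji}-2E\Big).$$
The operator $\sum E_{ij}E_{ji}$ acts on $\phi$ by $k^2+l^2+k-l$. Consequently
$$N(N-1)+k(k-1)+l(l-3)\ge(r+2)N\ge8N .$$
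If $1\le N\le7$, then $l\le3$, and this forces $k(k-1)\ge N(9-N)$. That is false for $N=1$. For $2\le N\le7$ it would give $12\ge14$. So $N=0$ or $(k,l)=(4,4)$.

It remains to exclude $r=7$ with weight $(4,4)$, where $\phi$ is of type $\det^4$. Let $\delta$ be a minuscule weight, whose stabilizer is $W(E_6)$. Let $\phi_j$ be the part of $\phi$ of highest degree $j$ in the two coordinates $(\delta,y_1),(\delta,y_2)$. Because $j$ is maximal, the coefficients of $\phi_j$ are pluriharmonic on $(\delta^\perp)^2$. They span a $GL_2$-module of $W(E_6)$-invariants, of total degree $8-j$ and of degree at most $4$ in each variable.

By the first part, $j=0$ or $j=8$. A polynomial of type $\det^4$ in two scalars is zero, so $j=0$. Thus $\phi$ is constant along $\delta$ in both variables. The conjugates of $\delta$ span $\C^7$, so $\phi$ is constant, a contradiction.
\end{proof}

\begin{lemma}\label{harmonic}
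Let $\fa$ be the span, in the Cartan subalgebra $\h$ of $E_8$, of a root or of an $A_2$ subsystem. Let $W'$ be its pointwise stabilizer, of type $E_7$ or $E_6$ respectively. Let $\phi$ be a $W'$-invariant polynomial of type $\det^4$ on $\h^2$, and write $y=p+q$ with $p\in\fa^2$ and $q\in(\fa^\perp)^2$.
\begin{enumerate}
\item[(i)] If $\dim\fa=1$, then $\phi$ vanishes on isotropic pairs.
\item[(ii)] If $\dim\fa=2$, then $\phi=c\det(p)^4+w(q)$ on isotropic pairs, for a constant $c$ and a pluriharmonic polynomial $w$. If $\phi$ vanishes on the isotropic pairs in $\fa^\perp$, then $w=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Modulo the ideal $I$ of $\h^2$ we have $(q_i,q_j)\equiv-(p_i,p_j)$. By induction on the degree in $q$, every polynomial is therefore congruent to one that is pluriharmonic in $q$. By complete reducibility for $W'\times GL_2$, we can choose such a representative of $\phi$ that is $W'$-invariant and of type $\det^4$.

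Expand it in monomials in $p$. The coefficients span a $GL_2$-module of $W'$-invariant pluriharmonic polynomials in $q$, of degree at most $4$ in each variable. By Lemma \ref{shapes}, only the degrees $0$ and $8$ occur, and $8$ only if $\dim\fa=2$.

The part of degree $0$ in $q$ is a polynomial of type $\det^4$ on $\fa^2$. It is zero if $\dim\fa=1$, and a multiple of $\det(p)^4$ if $\dim\fa=2$. The part of degree $8$ is $w(q)$. The last assertion holds because a pluriharmonic polynomial on $(\C^6)^2$ is determined by its values on isotropic pairs.
\end{proof}

\end{document}
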